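\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\one}{\mathbf 1}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\epsilon}

\title[Induced 4-cycles at every edge density]{The maximum density of induced 4-cycles\\ at every edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large graphs that contain as many induced 4-cycles as their edge density
allows. We find the maximum for every edge density, proving a conjecture of Liu,
Mubayi and Reiher. The resulting curve has infinitely many scallops. We also find all
of the optimal graphons. They are multipodal, they are unique at the cusps, and they
form a one-parameter family everywhere else.
\end{abstract}
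\maketitle

\section{Setting and results}

This paper determines the largest possible density $I(e)$ of induced 4-cycles in a large
graph of edge density $e$, together with the structure of the graphs that attain it.
The maximum is attained by a complete multipartite graph whose parts are all equal,
except for at most one smaller part. This was conjectured in \cite{LMR}, where it was
proved for $e\le 1/2$ and for the isolated values $e=1-1/n$. Our results are
Theorems \ref{thm:profile}, \ref{thm:optimizers} and \ref{thm:invisible}.

The proof is built on the ``worth'' of a column of a graphon, a notion that Radin and
Sadun \cite{RS} introduced to maximize entropy under edge and triangle constraints.
In Section \ref{sec:worth} we adapt it to a problem with no entropy term. We show that
every column of an optimal graphon maximizes worth (Theorem \ref{thm:worth}), and we
add a second-order inequality that compares different columns.

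\subsection{The background}

The \emph{inducibility} of a graph is its largest possible induced density in a large
graph. For the 4-cycle this is $3/8$, attained by the balanced complete bipartite graph
\cite{PG}. Prescribing the edge density turns this number into a curve, and such curves
are much harder to find. The model problem is to minimize the density of triangles.
Razborov \cite{Raz} solved it, Reiher \cite{Rei} extended the solution to all cliques,
and Pikhurko and Razborov \cite{PR} described the minimizers for triangles. The answer
is a chain of arcs, or scallops, that meet in cusps at the densities $1-1/n$.
It is attained by the complete multipartite graphs of Lov\'asz and Simonovits \cite{LS}.

Liu, Mubayi and Reiher \cite{LMR} began a systematic study of these curves for induced
subgraphs; see \cite{BLL} for more recent work. For the 4-cycle they proved that
\[
I(e)=\tfrac32e^2\quad(e\le\tfrac12),\qquad I(e)\le 3e(1-e)^2\quad(e\ge\tfrac12),
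\]
with equality in the second bound at $e=1-1/n$. They conjectured that the
Lov\'asz--Simonovits graphs are optimal for every $e\ge 1/2$. To our knowledge, $I(e)$
was not previously known at any other value of $e\in(1/2,1)$. Our proof does not use
these earlier results.

\subsection{Connections with other research}

We take two ideas from \cite{RS}. The first is to test an optimal graphon by replacing
entire columns, and to use the resulting inequalities to force an exact multipodal
structure. The second is to argue in two passes, first at those constraint values where
a suitable Lagrange multiplier exists, and afterwards at the exceptional values.
In \cite{RS} the analysis starts from a known nearby optimizer. Here no such starting
point is available, and a second-order inequality takes its place.

Other ingredients have earlier sources. First-order conditions for vertices and edges
are central to \cite{Raz} and \cite{Rei}. Shifting weight between non-adjacent vertices
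is Zykov's symmetrization \cite{Zyk}. It was applied to induced complete multipartite
subgraphs in \cite{BS,ST}, and F\"uredi and Maleki \cite{FM} showed how to preserve a
constraint by using three vertices at a time. Lemma \ref{lem:podes} is a graphon version
of that device. Treating the columns of a graphon as points of a metric space is
standard \cite[Chapter 13]{Lov}. Our last step minimizes one power sum given two others,
a problem treated in general by Ma and Tang \cite{MT}; we give a short direct argument
for the case we need.

Symmetrization by itself optimizes linear combinations of the two densities.
Theorem \ref{thm:invisible} shows that no such combination is maximized in the interior
of a scallop. The main new work, in Sections \ref{ss:hub}--\ref{ss:paths}, is to
classify the structures that remain when the edge density has to be held fixed.

\subsection{Definitions}

\subsubsection{Graphons and densities}
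A \textbf{graphon} is a symmetric measurable function $g:[0,1]^2\to[0,1]$, taken modulo
null sets. Its edge density is $\iint g$. Writing $g_{ij}=g(x_i,x_j)$, its density of
induced 4-cycles is
\[
\rho(g)=3\int_{[0,1]^4}(1-g_{12})(1-g_{34})\,g_{13}\,g_{14}\,g_{23}\,g_{24}.
\]
Let $I(e)$ be the maximum of $\rho$ over graphons of edge density $e$, and call a graphon
\textbf{optimal} if it attains this maximum. The maximum exists, because the space of
graphons is compact in the cut distance and both densities are continuous \cite{Lov}.
For the same reason, $I(e)$ is the largest limiting proportion of 4-sets that induce a
4-cycle, over sequences of growing graphs whose edge densities tend to $e$.
We also allow graphons on other standard atomless probability spaces, since these can be
transferred to $[0,1]$ without changing any density.

\subsubsection{Podes}
A graphon is \textbf{multipodal} if $[0,1]$ has a finite measurable partition such that
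the graphon is constant on each product of two parts. The parts are \textbf{podes}, and
their measures are their \textbf{widths}. During the proof we also allow countably many
podes.

\subsubsection{The candidate graphons}
For $0\le e<1$ put $q=1-e$ and
\begin{equation}\label{eq:xi}
n=\lfloor 1/q\rfloor,\qquad
\xi=\frac{1+\sqrt{1-\frac{n+1}{n}e}}{n+1},\qquad \zeta=1-n\xi .
\end{equation}
This is the only triple with $n$ a positive integer, $0\le\zeta<\xi$, $n\xi+\zeta=1$ and
$n\xi^2+\zeta^2=q$. Indeed, the inequalities force $\frac1{n+1}<\xi\le\frac1n$, and
$n\xi^2+(1-n\xi)^2$ maps this interval bijectively onto itself.

\medskip
\noindent\textbf{Definition of the family $\mathcal G_e$.}
If $\zeta=0$, then $\mathcal G_e$ consists of the balanced complete $n$-partite graphon.
If $\zeta>0$, choose $a\in[\sqrt{\xi\zeta},\xi]$ and put $a'=\xi\zeta/a$ and
$h=\xi+\zeta-a-a'\ge0$. Take $n-1$ podes of width $\xi$ and three more podes of widths
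$a$, $a'$ and $h$. Let $g$ be $0$ on the diagonal blocks, $0$ between the pode of width
$h$ and the podes of widths $a$ and $a'$, and $1$ elsewhere. The family $\mathcal G_e$
consists of all such graphons.
\medskip

The choice $a=\xi$ gives $h=0$, and is the Lov\'asz--Simonovits graphon.

\subsection{Detailed results}

\begin{theorem}\label{thm:profile}
For every $0\le e<1$, with $n,\xi,\zeta$ as in \eqref{eq:xi},
\[
I(e)=3\left[(1-e)^2-n\xi^4-\zeta^4\right].
\]
\end{theorem}

The right side is the value of $\rho$ on the Lov\'asz--Simonovits graphon, so this is the
conjecture of \cite{LMR}.

\begin{theorem}\label{thm:optimizers}
For every $0<e<1$, the optimal graphons of edge density $e$ are exactly the members of
$\mathcal G_e$.
\end{theorem}

By compactness, a large graph with edge density near $e$ and induced 4-cycle density near
$I(e)$ is therefore close in the cut distance to a member of $\mathcal G_e$.

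\begin{theorem}\label{thm:invisible}
The function $I$ is analytic and strictly convex on each interval
$(1-\frac1n,1-\frac1{n+1})$, and has a corner at $1-\frac1n$ for each $n\ge2$.
No graphon with edge density in one of these open intervals maximizes
$\rho(g)-\beta\iint g$, for any real $\beta$.
\end{theorem}

\section{Lagrange multipliers and the worth of a column}\label{sec:worth}

It is convenient to work with the complement $U=1-g$. Put $q(U)=\iint U$ and
$\psi(U)=\rho(g)/3$, and let $\Psi(q)=I(1-q)/3$. In the integrand of $\psi$, two of the
six pairs of variables carry a factor $U$, and the other four carry a factor $g$.

\begin{lemma}\label{lem:lip}
$|\Psi(q)-\Psi(q')|\le6|q-q'|$.
\end{lemma}

\begin{proof}
If $q(U)=q$, a suitable convex combination $U'$ of $U$ with the constant $0$ or $1$ has
$q(U')=q'$ and $\|U-U'\|_1=|q-q'|$. Changing the six factors one at a time gives
$|\psi(U)-\psi(U')|\le6\|U-U'\|_1$.
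\end{proof}

\noindent\textbf{Definition of a multiplier.}
A real number $\kappa$ is a \emph{multiplier} at $q\in(0,1)$ if
\[
\Psi(q')\le\Psi(q)+2\kappa(q'-q)+o(|q'-q|)\qquad\text{as }q'\to q .
\]
By Lemma \ref{lem:lip}, $\Psi'(q)/2$ exists and is a multiplier for almost every $q$.
\medskip

For the rest of this section we fix $q$, a multiplier $\kappa$ at $q$, and an optimal $U$
with $q(U)=q$. We set
\[
F=\psi-2\kappa\,q(\cdot),\qquad \omega=\Psi(q)-\kappa q .
\]
Every graphon $U'$ then satisfies
\begin{equation}\label{eq:basic}
F(U')\le F(U)+o(|q(U')-q|).
\end{equation}

A \emph{column} is a measurable function $C:[0,1]\to[0,1]$, and its \emph{degree} is
$d(C)=\int C$. The columns of $U$ are $U_x=U(x,\cdot)$. Let $X\subset L^1[0,1]$ be the
support of the law of $U_x$ for uniformly random $x$. Thus $U_x\in X$ for almost every
$x$, and every neighborhood of a point of $X$ contains $U_x$ for a set of $x$ of positive
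measure. Put $f_C(z,w)=(1-C(z))(1-C(w))$ and define
\begin{align*}
P(C,C')&=\iint U f_Cf_{C'}-\kappa,\\
Q(C,C')&=2\iint g(z,w)\,C(z)(1-C'(z))\,C'(w)(1-C(w))\,dz\,dw,\\
Z(C,C')&=\max\{P(C,C'),Q(C,C')\},\\
Y(C)&=\iint Uf_C-\kappa .
\end{align*}
These functions are Lipschitz in $L^1$. The first three are symmetric, and
$P(C,C')\le Y(C)$. We write $P(x,y)$ for $P(U_x,U_y)$, and similarly for $Q$ and $Z$.

\begin{proposition}\label{prop:edge}
Almost everywhere, $U=1$ where $P>Q$ and $U=0$ where $P<Q$. In particular $UP+gQ=Z$
almost everywhere.
\end{proposition}

\begin{proof}
For bounded symmetric $\eta$, differentiating the six factors gives
\[
F(U+\eps\eta)=F(U)+2\eps\iint\eta\,(P-Q)+O(\eps^2).
\]
Apply \eqref{eq:basic} with $\eta=g\one_{P>Q}-U\one_{P<Q}$ and small $\eps>0$.
\end{proof}

\noindent\textbf{Definition of worth.} The \emph{worth} of a column $C$ is
\begin{equation}\label{eq:worth}
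W(C)=\int_0^1C(y)\,P(C,U_y)\,dy .
\end{equation}
Thus $W(C)+\kappa\,d(C)$ is the integral defining $\psi$, with the first variable
replaced by a vertex whose column is $C$.

\begin{theorem}\label{thm:worth}
Every column has worth at most $\omega$, and every $C\in X$ has worth exactly $\omega$.
In particular $\omega\ge W(0)=0$.
\end{theorem}

\begin{proof}
Suppose that $W(U_x)<W(C)-\delta$ on a set of positive measure, for some column $C$ and
some $\delta>0$. Choose a subset $A$ of measure $\eps$. For $x\in A$ and $y\notin A$,
replace $U(x,y)$ and $U(y,x)$ by $C(y)$. This changes $q$ by $O(\eps)$, and changes $F$ by
\[
4\int_A\big(W(C)-W(U_x)\big)\,dx+O(\eps^2)\ \ge\ 4\delta\eps-O(\eps^2),
\]
contrary to \eqref{eq:basic}. So $W(U_x)=\sup W$ for almost every $x$, and by continuity
$W=\sup W$ on $X$. Finally, $\int W(U_x)\,dx=\psi(U)-\kappa q=\omega$.
\end{proof}

Since all columns of $U$ have the same worth, moving weight among them has no effect on
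$F$ to first order. The second-order effect is governed by $Z$.

\begin{proposition}\label{prop:second}
If $C_1,\dots,C_m\in X$ and $\sum t_i=\sum t_i\,d(C_i)=0$, then
$\sum_{i,j}t_it_jZ(C_i,C_j)\le0$.
\end{proposition}

\begin{proof}
Let $\varphi$ be bounded, with $\int\varphi=\int\varphi(x)d(U_x)\,dx=0$. Replace Lebesgue
measure by $(1+\eps\varphi)\,dx$. Then $q$ changes by $O(\eps^2)$, and $F$ changes by
\[
4\eps\int\varphi(x)W(U_x)\,dx+2\eps^2\iint\varphi(x)\varphi(y)\,(UP+gQ)(x,y)\,dx\,dy+O(\eps^3).
\]
The first term vanishes by Theorem \ref{thm:worth}. Hence
$\iint\varphi(x)\varphi(y)Z(x,y)\le0$, by \eqref{eq:basic} and Proposition \ref{prop:edge}.

Now take $\varphi=\sum t_i\one_{A_i}/|A_i|$, where $A_i=\{x:\|U_x-C_i\|_1<\delta\}$.
Then $\int\varphi=0$ and $\int\varphi(x)d(U_x)\,dx=O(\delta)$. The latter integral is zero
if $d(U_x)$ is constant. Otherwise we make it zero by adding an $O(\delta)$ multiple of
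$d(U_x)-q$ to $\varphi$. Letting $\delta\to0$ proves the claim.
\end{proof}

One more variation will be used to exclude values strictly between $0$ and $1$.

\begin{proposition}\label{prop:round}
$Y(C)\le Z(C,C)$ for every $C\in X$.
\end{proposition}

\begin{proof}
Let $A$ be a set of measure $\eps$ on which $\|U_x-C\|_1<\delta$. Define a graphon $U'$ on
the space $[0,1]^2$ as follows. Its value on the pair $(x,r),(y,r')$ is $1$ if $x,y\in A$.
It is $\one_{r'<U(x,y)}$ if $x\in A$ and $y\notin A$, and symmetrically. It is $U(x,y)$ if
$x,y\notin A$.

Averaging over the second coordinates shows that the contributions to $q$ and $\psi$ from
tuples with at most one point in $A$ are unchanged. In particular $q$ changes by
$O(\eps^2)$. Tuples with two or more points in $A$ contribute
$2\eps^2\big(Z(C,C)+O(\delta)+O(\eps)\big)$ to $F(U)$. Their contribution to $F(U')$, up to
$O(\eps^3)$, is twice the integral over $x,x'\in A$ of
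\[
\iint U(z,w)\min\{g(x,z),g(x',z)\}\min\{g(x,w),g(x',w)\}\,dz\,dw-\kappa ,
\]
and this expression is $Y(C)+O(\delta)$. Apply \eqref{eq:basic}, letting $\eps\to0$ and
then $\delta\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:profile}}\label{sec:proof}

Write $\Psi^*(q)=q^2-n\xi^4-\zeta^4$. This is a continuous function on $(0,1]$, and
$\Psi\ge\Psi^*$. Most of the work lies in the following structural statement.

\begin{theorem}\label{thm:structure}
Suppose that $q\in(0,1)$ has a multiplier $\kappa$ with $\omega=\Psi(q)-\kappa q>0$.
Then $\Psi(q)=\Psi^*(q)$, and every optimal graphon of edge density $1-q$ belongs to
$\mathcal G_{1-q}$.
\end{theorem}

\subsection{Strategy}

We first show that $U$ only takes the values $0$ and $1$, and that it has countably many
podes. Joining two podes when $U=1$ between them gives a graph. This graph is bipartite,
with ``hubs'' of higher degree on one side and ``spokes'' of lower degree on the other.

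Theorem \ref{thm:worth} gives a lower bound on $Z$ between a hub and a spoke, and
Proposition \ref{prop:second} gives inequalities in the opposite direction. Comparing them
shows that a hub has at most three spokes. A second comparison shows that every component
of the graph is a single pode or a path with three podes. Each such path can be exchanged
for two isolated podes, after which the widths are easy to find.

That is the first pass, and it proves Theorem \ref{thm:structure}. The second pass, in
Section \ref{ss:second}, removes the assumption on $q$.

Until then we assume the hypotheses of Theorem \ref{thm:structure} and keep the notation
of Section \ref{sec:worth}. For $C\in X$ we have $\omega=W(C)\le d(C)Y(C)$, so
\begin{equation}\label{eq:Ypos}
Y(C)\ge\omega>0 .
\end{equation}

\subsection{Eliminating fractional values}

\begin{lemma}\label{lem:01}
$U\in\{0,1\}$ almost everywhere.
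\end{lemma}

\begin{proof}
For a column $C$ put $\phi_C=C(1-C)$. For $M\in\{U,g\}$ define the continuous function
\[
\Theta_M(C,C')=\iint M(z,w)\,\phi_C(z)\phi_{C'}(z)\,\phi_C(w)\phi_{C'}(w)\,dz\,dw\ \ge0 .
\]
On $[0,1]\times\{\pm1\}$ consider the graphon whose value on the pair $(x,s),(y,s')$ is
$U(x,y)+\eps ss'U(x,y)g(x,y)$, where $|\eps|\le1$. It has the same value of $q$.
When we expand $\psi$ and average over the signs, the only nonempty sets of perturbed pairs
that survive are the triangles and the 4-cycles of $K_4$. So $\psi$ changes by
$\eps^3T_3+\eps^4T_4$, where
\[
T_4=\iint\big[U(x,y)\,\Theta_U(U_x,U_y)+2g(x,y)\,\Theta_g(U_x,U_y)\big]\,dx\,dy .
\]
Using both signs of $\eps$ gives $T_4\le0$. Hence the integrand of $T_4$ vanishes almost
everywhere.

Let $C\in X$ have $\phi_C\ne0$, and put $E_C=\{\phi_C>0\}$. Suppose that
$\Theta_g(C,C)=0$. Then $U=1$ on $E_C\times E_C$. It follows that $Q(C,C)=0$ and
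$Y(C)-P(C,C)=\iint Uf_C(1-f_C)>0$. Together with \eqref{eq:Ypos} this gives
$Y(C)>Z(C,C)$, contrary to Proposition \ref{prop:round}.

So $\Theta_g(C,C)>0$. Let $A_C$ be the set of $x$ for which $U_x$ lies in a sufficiently
small ball around $C$. Then $\Theta_g(U_x,U_y)>0$ on $A_C\times A_C$, so $U=1$ there.
This forces $\Theta_U(U_x,U_y)=0$ on $A_C\times A_C$, and by continuity $\Theta_U(C,C)=0$.
We have shown that
\[
U=1\ \text{ on }A_C\times A_C,\qquad U=0\ \text{ on }E_C\times E_C
\]
for every $C\in X$ with $\phi_C\neq0$.

Suppose that the lemma fails. By Fubini's theorem we can choose such a $C=U_x$ so that
almost every $y\in E_C$ has $U_y\in X$ and $\phi_{U_y}\ne0$. Since $L^1$ is separable,
countably many of the sets $A_{C'}$ cover almost all of $E_C$. One of them meets $E_C$ in
positive measure, and on the square of this intersection $U$ is both $0$ and $1$.
\end{proof}

\subsection{Defining the podes}

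Every $C\in X$ is now an indicator function. So $Q(C,C)=0$ and $P(C,C)=Y(C)\ge\omega$.
By the Lipschitz property there is an $r>0$ such that
\begin{equation}\label{eq:near}
P(C,C')>Q(C,C')\qquad\text{whenever }C,C'\in X\text{ and }\|C-C'\|_1<r .
\end{equation}
By Proposition \ref{prop:edge}, almost all of $[0,1]$ is covered by countably many sets $A$
with $U=1$ on $A\times A$. Thus every set $D$ of positive measure has $\iint_{D\times D}U>0$.
Taking $D=\{C>C'\}$ or $D=\{C'>C\}$, we see that distinct $C,C'\in X$ give distinct
elements $f_C,f_{C'}$ of $L^2(U\,dz\,dw)$.

Let $C_1,C_2,C_3\in X$ be distinct, and let $t\ne0$ satisfy $t_1+t_2+t_3=0$. We claim that
\begin{equation}\label{eq:Ppos}
\sum_{i,j}t_it_jP(C_i,C_j)=\iint U\Big(\sum_it_if_{C_i}\Big)^2>0 .
\end{equation}
Indeed, the $f_{C_i}$ take the values $0$ and $1$. So $\sum t_if_{C_i}$ vanishes at a point
only if all the $f_{C_i}$ with $t_i\ne0$ agree there, and there are at least two such $i$.

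\begin{lemma}\label{lem:podes}
There is a countable partition of $[0,1]$, up to a null set, into podes of positive width
with distinct columns. The graphon $U$ is constant on each block, and equals $1$ on the
diagonal blocks.
\end{lemma}

\begin{proof}
Suppose that a ball of radius $r/2$ contains three points of $X$. There is a $t\ne0$ that
satisfies the two linear conditions in Proposition \ref{prop:second}. By \eqref{eq:near} we
have $Z=P$ on these points, so \eqref{eq:Ppos} contradicts that proposition.

Hence $X$ is discrete, and so countable, and each $C\in X$ equals $U_x$ on a set of positive
measure. These sets are the podes. On a product of two podes $U(x,y)$ is independent of $x$,
and by symmetry of $y$. The diagonal values follow from \eqref{eq:near}.
\end{proof}

Call two distinct podes \emph{linked} if $U=1$ between them. Let $a_i$ be the width of pode
$i$, let $O_i$ be the set of podes linked to $i$, and let $N_i=O_i\cup\{i\}$. For a set $A$
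of podes, $|A|$ denotes its total width. The degree of $i$ is $d_i=|N_i|$. By Proposition
\ref{prop:edge}, $Z_{ij}=P_{ij}$ when $i$ and $j$ are equal or linked, and
$Z_{ij}=Q_{ij}\ge P_{ij}$ otherwise. Concretely:
\begin{itemize}
\item $P_{ij}+\kappa$ is the measure of the pairs $(z,w)$ with $U(z,w)=1$ and with both
points outside $N_i\cup N_j$;
\item $Q_{ij}/2$ is the measure of the pairs in $(N_i\sm N_j)\times(N_j\sm N_i)$ on which
$U=0$.
\end{itemize}

\begin{lemma}\label{lem:bip}
Linked podes have different degrees, and no pode is linked both to a pode of higher degree
and to a pode of lower degree.
\end{lemma}

\begin{proof}
For linked podes of equal degree, $t=(1,-1)$ violates Proposition \ref{prop:second}.
If $v$ is linked to $i$ and $j$ with $d_i<d_v<d_j$, take
$(t_i,t_v,t_j)=(d_j-d_v,\ d_i-d_j,\ d_v-d_i)$. Since $t_it_j>0$ and $Z_{ij}\ge P_{ij}$, the
quadratic form in Proposition \ref{prop:second} is at least the positive quantity
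\eqref{eq:Ppos}.
\end{proof}

So a pode that is not isolated is either a \textbf{hub}, of higher degree than all the podes
linked to it, or a \textbf{spoke}, of lower degree. Every link joins a hub to a spoke.

\subsection{Variational inequalities at a hub}\label{ss:hub}

For two distinct hubs, or two distinct spokes, put
\[
p_{il}=|O_i\sm O_l|,\qquad A_{il}=|N_i\sm N_l|=a_i+p_{il}.
\]
There are no links between $N_i\sm N_l$ and $N_l\sm N_i$, so
\begin{equation}\label{eq:Zsame}
Z_{il}=2A_{il}A_{li}.
\end{equation}
For linked podes $v$ and $i$, in either order, put
\[
G(v,i)=\sum_{k\in O_v\sm\{i\}}a_k(a_k+2p_{ki}),\qquad \mu(v,i)=G(v,i)+G(i,v).
\]
Then $G(v,i)$ is the measure of the pairs with $U=1$ that avoid $N_i$ but meet $N_v$. Hence
\begin{equation}\label{eq:G}
Z_{ii}-Z_{vi}=G(v,i),\qquad Z_{vv}-2Z_{vi}+Z_{ii}=\mu(v,i).
\end{equation}
For a hub $v$ put $S_v=|O_v|$. If $i\in O_v$, the inequality $d_i<d_v$ reads
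\begin{equation}\label{eq:deg}
a_i+|O_i\sm\{v\}|<S_v .
\end{equation}
In particular every hub has at least two spokes, and $A_{il}<S_v$ for distinct $i,l\in O_v$.

Our first inequality says that deleting a spoke from the column of a hub cannot raise its
worth.

\begin{lemma}\label{lem:remove}
If $v$ is a hub and $i\in O_v$, then
$\displaystyle Z_{vi}\ge\sum_{k\in O_v\sm\{i\}}a_k(a_i+2p_{ik})$.
\end{lemma}

\begin{proof}
By \eqref{eq:worth}, the column of $v$ has worth $\omega=\sum_{j\in N_v}a_jP_{vj}$. Replace
this column by the indicator of $N_v\sm\{i\}$. The term $j=i$ disappears, and the term
$j=v$ is unchanged. For $j=k\in O_v\sm\{i\}$, the pode $i$ is no longer excluded, so the
measure counted by $P_{vk}$ grows by $a_i^2+2a_ip_{ik}$. The new worth is therefore
\[
\omega-a_iZ_{vi}+a_i\sum_{k\in O_v\sm\{i\}}a_k(a_i+2p_{ik}),
\]
and by Theorem \ref{thm:worth} this is at most $\omega$.
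\end{proof}

Our second inequality compares two links. Let $v$ and $b$ be hubs, possibly equal, with
$i\in O_v$ and $l\in O_b$. Put $\Delta=d_v-d_i>0$, $\Delta'=d_b-d_l>0$, and
\[
Z(vi,bl)=Z_{vb}-Z_{vl}-Z_{ib}+Z_{il}.
\]
Apply Proposition \ref{prop:second} with coefficients $\Delta',-\Delta',-\Delta,\Delta$ on
$v,i,b,l$. By \eqref{eq:G} we get
\begin{equation}\label{eq:L0}
\Delta'^2\mu(v,i)+\Delta^2\mu(b,l)\le2\Delta\Delta'\,Z(vi,bl),
\end{equation}
and hence the reversed Cauchy--Schwarz inequality
\begin{equation}\label{eq:L}
Z(vi,bl)\ge\sqrt{\mu(v,i)\,\mu(b,l)} .
\end{equation}

Now fix a hub $v$ and write $S=S_v$. For distinct $i,l,k\in O_v$ put
\[
V_{il}=\mu(v,i)-Z(vi,vl),\qquad w^{il}_k=a_k+|O_k\sm(O_i\cup O_l)|\ \ge a_k .
\]

\begin{lemma}\label{lem:V}
For distinct $i,l\in O_v$,
\begin{equation}\label{eq:V}
V_{il}\ge a_l(S-2A_{il})+\sum_{k\in O_v\sm\{i,l\}}a_k(2w_k^{il}-a_k).
\end{equation}
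If $\mu(v,i)\le\mu(v,l)$, then $V_{il}\le0$.
\end{lemma}

\begin{proof}
The last claim follows from \eqref{eq:L}. For the first, \eqref{eq:G} gives
$V_{il}=G(v,i)+Z_{vl}-Z_{il}$. Lemma \ref{lem:remove} then shows that
\[
G(v,i)+Z_{vl}\ge(a_i+a_l)(a_l+2p_{li})+\sum_{k\ne i,l}a_k(a_k+a_l+2p_{ki}+2p_{lk}).
\]
The sets $O_l\sm O_i$ and $O_k\sm(O_i\cup O_l)$ are disjoint, and both lie in
$(O_k\sm O_i)\cup(O_l\sm O_k)$. So $p_{ki}+p_{lk}\ge p_{li}+w^{il}_k-a_k$, and
\[
G(v,i)+Z_{vl}\ge S(a_l+2p_{li})+\sum_{k\ne i,l}a_k(2w^{il}_k-a_k).
\]
Subtract $Z_{il}=2A_{il}(a_l+p_{li})$, and discard the term $2p_{li}(S-A_{il})\ge0$.
\end{proof}

\subsection{Bounding the number of spokes}

\begin{lemma}\label{lem:three}
Every hub has at most three spokes.
\end{lemma}

\begin{proof}
Fix a hub $v$. By Lemma \ref{lem:V}, whenever $i\neq l$ and $\mu(v,i)\le\mu(v,l)$ we have
\begin{equation}\label{eq:ord}
a_l(2A_{il}-S)\ge\sum_{k\ne i,l}a_k(2w^{il}_k-a_k)\ge\sum_{k\ne i,l}a_k^2 .
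\end{equation}
The left side is less than $a_lS$. If there were infinitely many spokes, two sufficiently
narrow ones would violate \eqref{eq:ord}. So $O_v$ is finite.

Suppose that it has at least four elements. Label the four narrowest $1,2,3,4$, in
nondecreasing order of $\mu(v,\cdot)$, and let $\tau$ be their total width. For $i<l$ put
$y_{il}=2A_{il}-2S+\tau$, so that $y_{il}<\tau$. The other spokes contribute at least
$a_l(S-\tau)$ to the middle expression in \eqref{eq:ord}. Hence
\begin{equation}\label{eq:y}
a_ly_{il}\ge\sum_{k\in\{1,2,3,4\}\sm\{i,l\}}a_k(2w_k^{il}-a_k).
\end{equation}
For $1<k<l$, inequality \eqref{eq:deg} gives $|(O_1\cap O_k)\sm\{v\}|<S-A_{1k}$. So
$w_k^{1l}\ge A_{kl}-(S-A_{1k})$, and therefore
\begin{equation}\label{eq:w}
2w_k^{1l}\ge y_{1k}+y_{kl}.
\end{equation}

These inequalities are homogeneous, so we rescale to make $a_4=1$. Within this proof write
$(a_1,a_2,a_3)=(c,a,b)$ and $\sigma=a+b$, so that $\tau=1+\sigma+c$. Using
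$w_k^{il}\ge a_k$ in \eqref{eq:y} gives
\[
ay_{12}\ge1+b^2,\qquad by_{23}\ge1,\qquad y_{24}\ge b^2+c^2,\qquad y_{34}\ge a^2+c^2 .
\]
Define $\theta$ by $a(2w_2^{13}-a)=a^2+\theta$. Then \eqref{eq:y} and \eqref{eq:w} give
\begin{equation}\label{eq:theta}
by_{13}\ge1+a^2+\theta,\qquad \theta\ge\max\Big\{0,\ 1+b^2+\frac ab-2a^2\Big\}.
\end{equation}
They also give
\begin{align*}
\tau>y_{14}&\ge a(y_{12}+y_{24}-a)+b(y_{13}+y_{34}-b)\\
&\ge 2+\theta+\sigma(ab+c^2).
\end{align*}
In other words, the number
\[
D=1+\theta+\sigma(ab-1)+(\sigma c^2-c)
\]
is negative. We show that it is in fact positive.

\emph{Case $a\le1$.} We first check that $\sigma c^2-c\ge-\frac12$. For $\sigma\ge\frac12$
this follows from $\sigma c^2-c\ge-1/(4\sigma)$. For $\sigma<\frac12$, the inequalities
$a\tau>1$ and $b\tau>1$ give $\sigma c>2-\sigma(1+\sigma)>1$, so $\sigma c^2-c>0$.
Now use \eqref{eq:theta}, $a^2\le a$, and $b^{-1}+b^2\ge3\cdot4^{-1/3}>\frac95$:
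\[
D\ge\Big(\frac32-b+b^2\Big)+a\Big(\frac1b+b^2-3\Big)\ge\frac54-\frac65>0 .
\]

\emph{Case $a>1$.} Here $\sigma>1$. If $c\ge1$, then $\sigma(c^2-1)\ge c-1$, so
$D\ge\sigma ab>0$. If $c<1$, then \eqref{eq:theta} gives $b(2+a+b)>b\tau>1+a^2$, which forces
$b>\frac12$. For such $b$ the function $a\mapsto(a+b)(1-ab)$ is decreasing on $[1,\infty)$.
So $\sigma(1-ab)\le1-b^2<\frac34$. Since $\sigma c^2-c>-\frac14$, we again get $D>0$.
\end{proof}

\subsection{The components are paths}\label{ss:paths}

\begin{lemma}\label{lem:path}
Every connected component of the graph of links is a single pode, or consists of one hub
and two spokes.
\end{lemma}

\begin{proof}
Take a component with more than one pode, and choose a hub $v$ in it that maximizes $S_v$.
The maximum exists because each $S_v$ is a sum of at most three widths, and the widths can
accumulate only at $0$. Let $i$ and $l$ be the two widest spokes of $v$. Let $k$ be the third
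spoke if there is one, and otherwise put $a_k=0$. Thus $a_k\le\min\{a_i,a_l\}$.

\smallskip
\emph{Step 1: $O_i=O_l$.} Suppose not. Exchanging $i$ and $l$ if necessary, there is a hub
$b\in O_i\sm O_l$. We show that the links $bi$ and $vl$ violate \eqref{eq:L}.

Let $\chi=1$ if $k\in O_b$, and $\chi=0$ otherwise. Put
\[
T=O_b\sm O_v,\qquad o=|T|,\qquad m=p_{vb}=a_l+(1-\chi)a_k,
\]
and abbreviate $p=p_{il}$ and $p'=p_{li}$. The choice of $v$ gives $o\le m$. Let $J$ be the
sum of $a_ja_c$ over all linked pairs with $j\in T$ and $c\in O_l\sm O_i$.

The podes $b$ and $l$ are not linked, and $N_b$ is disjoint from $N_l$. Apart from the pairs
counted by $J$, there are no links between $\{b\}\cup T$ and $\{v,l\}\cup(O_l\sm O_i)$. There
are none between $i$ and $\{l\}\cup(O_l\sm O_i)$, or between $k$ and $l$. This gives the third
of the following relations. The others come from \eqref{eq:Zsame} and Lemma \ref{lem:remove}.
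\begin{align*}
\tfrac12Z_{bv}&=(a_b+o)(a_v+m),\\
\tfrac12Z_{il}&=(a_i+p)(a_l+p'),\\
\tfrac12Z_{bl}&\ge(a_b+o)(a_v+a_l+p')-J+a_i(a_l+p')+\chi a_ka_l,\\
\tfrac12Z_{vi}&\ge\tfrac12a_i(a_l+a_k)+a_lp+(1-\chi)a_ka_b .
\end{align*}
Combining them,
\[
\tfrac12Z(bi,vl)\le(1-\chi)\,oa_k+(p-a_b-o)p'+J-\chi a_ka_l-\tfrac12a_i(a_l+a_k).
\]
The inequality $d_b>d_i$ reads $a_b+o+\chi a_k>|O_i|$, so $p-a_b-o<\chi a_k$. Also
$p'<a_i+a_k$, by \eqref{eq:deg}. If $\chi=0$ we obtain
\[
Z(bi,vl)\le2oa_k+2J-a_im\le oa_k+2J .
\]
If $\chi=1$, then $a_k\le a_l$ gives $a_k(a_i+a_k)\le a_ka_l+\frac12a_i(a_l+a_k)$, and so
$Z(bi,vl)\le2J$. In both cases $Z(bi,vl)\le oa_k+2J$.

On the other hand, $T$ contains at most two podes, by Lemma \ref{lem:three}. The definition
of $G$ therefore gives
\[
G(b,i)\ge\tfrac12o^2+2J,\quad G(i,b)\ge a_v^2>0,\quad
G(v,l)\ge a_i^2+a_k^2,\quad G(l,v)\ge2J .
\]
Since $a_i\ge a_k$ and $a_i>0$, the Cauchy--Schwarz inequality yields
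\[
\sqrt{\mu(b,i)\mu(v,l)}>\sqrt{\big(\tfrac12o^2+2J\big)\big(2a_k^2+2J\big)}\ge oa_k+2J .
\]
This contradicts \eqref{eq:L}.

\smallskip
\emph{Step 2: there is no third spoke.} Label $i$ and $l$ so that $\delta=a_i-a_l\ge0$, and
put $\Delta=d_v-d_i$. By Step 1 we have $d_v-d_l=\Delta+\delta$, $A_{il}=a_i$ and $A_{li}=a_l$.
Inequality \eqref{eq:L0} for the links $vi$ and $vl$ can be rewritten as
\[
\delta^2\mu(v,i)+\Delta(\Delta+2\delta)V_{il}+\Delta^2V_{li}\le0 .
\]
We have $\mu(v,i)\ge a_l^2$, while \eqref{eq:V} gives $V_{il}\ge-a_l\delta$ and
$V_{li}\ge a_i\delta+a_k^2$. The left side is therefore at least
\[
\delta^2a_l^2-\Delta(\Delta+2\delta)a_l\delta+\Delta^2(a_i\delta+a_k^2)
=\delta^2(a_l-\Delta)^2+\Delta^2a_k^2 .
\]
Hence $a_k=0$.

\smallskip
\emph{Step 3: there is no second hub.} Suppose that $O_i=O_l$ contains a hub $b\ne v$. Since
$S_b\le S_v$, we have $O_b=\{i,l\}$. By \eqref{eq:Zsame} and Lemma \ref{lem:remove},
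\[
Z(vi,bl)=2a_va_b+2a_ia_l-Z_{vl}-Z_{bi}\le2a_va_b .
\]
Applying \eqref{eq:deg} at $v$ and at $b$ gives $a_l>a_b$ and $a_i>a_v$. So
$\mu(v,i)\ge a_l^2+a_b^2>2a_b^2$ and $\mu(b,l)\ge a_i^2+a_v^2>2a_v^2$. This again contradicts
\eqref{eq:L}. The component is therefore $\{i,v,l\}$.
\end{proof}

\subsection{Determining the widths}

Consider a path component whose spokes have widths $a,a'$ and whose hub has width $h>0$.
Put $s=a+a'+h$. Since $s^2>4aa'$, there are distinct positive numbers $u,u'$ with
\[
u+u'=s,\qquad uu'=aa' .
\]
The component contributes $s^2-2aa'=u^2+u'^2$ to $q$. The 4-tuples that lie inside it
contribute $2a^2a'^2=2u^2u'^2$ to $\psi$. All other contributions to $\psi$ are products of the
contributions of two different components to $q$. So replacing the component by two isolated
podes of widths $u$ and $u'$ changes neither $q$ nor $\psi$.

Make this replacement in every path component. The result $U^\circ$ is again optimal, so
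Section \ref{sec:worth} applies to it with the same $\kappa$ and $\omega$. All of its podes are
isolated. Put $K=q-\kappa$. The column of a pode of width $u$ has worth $u(K-u^2)$, and so
\[
u(K-u^2)=\omega>0
\]
by Theorem \ref{thm:worth}. This equation has at most two positive roots. In particular there
are only finitely many podes.

Suppose that two widths $u>u'$ occur. Then $K=u^2+uu'+u'^2>3u'^2$. If two podes had width $u'$,
Proposition \ref{prop:second} with $t=(1,-1)$ would give
\[
0\ge2(K-u'^2)-4u'^2=2(K-3u'^2),
\]
which is false. So all the podes of $U^\circ$ have the same width, apart from at most one that is
narrower. By the uniqueness noted after \eqref{eq:xi}, there are $n$ podes of width $\xi$, and one
of width $\zeta$ if $\zeta>0$. Thus $\Psi(q)=\psi(U^\circ)=\Psi^*(q)$.

Each path component of $U$ produced two podes of different widths, one of which must be the pode
of width $\zeta$. So $U$ has at most one path component. If it has one, then
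$a+a'+h=\xi+\zeta$ and $aa'=\xi\zeta$. Hence $1-U\in\mathcal G_{1-q}$, and Theorem
\ref{thm:structure} is proved. \qed

\subsection{The second pass}\label{ss:second}

We need two facts about $\Psi^*$. On the interval $\frac1{n+1}<q<\frac1n$ we have
$d\zeta=-n\,d\xi$ and $dq=2n(\xi-\zeta)\,d\xi$. Writing $K=\xi^2+\xi\zeta+\zeta^2$, we get
\begin{equation}\label{eq:deriv}
(\Psi^*)'=2(q-K),\qquad \Psi^*-\tfrac q2(\Psi^*)'=\xi\zeta(\xi+\zeta)>0 .
\end{equation}
The second identity holds because $u(K-u^2)=\xi\zeta(\xi+\zeta)$ for both $u=\xi$ and $u=\zeta$.
It shows that $\Psi^*(q)/q^2$ is decreasing on $(0,1]$.

Suppose that the open set $\{q\in(0,1):\Psi(q)>\Psi^*(q)\}$ is nonempty, and let $(q_1,q_2)$ be
one of its components. Then $\Psi(q_2)=\Psi^*(q_2)$. (If $q_2=1$, both sides are $0$.) At almost
every $q\in(q_1,q_2)$ the number $\kappa=\Psi'(q)/2$ is a multiplier. Theorem \ref{thm:worth}
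gives $\omega\ge0$, and Theorem \ref{thm:structure} excludes $\omega>0$. So
\[
\frac{d}{dq}\,\frac{\Psi(q)}{q^2}=-\frac{2\omega}{q^3}=0
\]
almost everywhere on $(q_1,q_2)$. By Lemma \ref{lem:lip}, $\Psi(q)/q^2$ is constant on this
interval. But then
\[
\frac{\Psi(q)}{q^2}=\frac{\Psi^*(q_2)}{q_2^2}\le\frac{\Psi^*(q)}{q^2}\qquad(q_1<q<q_2),
\]
which is a contradiction. Therefore $\Psi=\Psi^*$, and this is Theorem \ref{thm:profile}. \qed

\section{Proof of Theorem \ref{thm:optimizers}}\label{sec:optimizers}

The replacement argument above shows that every member of $\mathcal G_e$ has edge density $e$ and
$\psi=\Psi^*(1-e)$. So these graphons are optimal. For the converse, it is enough to check that the
hypothesis of Theorem \ref{thm:structure} holds at every $q\in(0,1)$. We can do so now that $\Psi$
is known.

If $1/q$ is not an integer, take $\kappa=\Psi'(q)/2$. Then $\omega=\xi\zeta(\xi+\zeta)>0$, by
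\eqref{eq:deriv}.

Now let $q=1/n$ with $n\ge2$. As we approach $q$ from below, $(\xi,\zeta)\to(q,0)$. As we approach
it from above, $(\xi,\zeta)\to(q,q)$. By \eqref{eq:deriv}, the left derivative of $\Psi$ is
$2(q-q^2)$ and the right derivative is $2(q-3q^2)$. So $\kappa=q-2q^2$ is a multiplier. Since
$\Psi(q)=q^2-q^3$, we get $\omega=q^3>0$. \qed

\section{Invisibility to linear optimization}

We finish with the proof of Theorem \ref{thm:invisible}. Analyticity is clear from \eqref{eq:xi},
and the corners were found in Section \ref{sec:optimizers}. Differentiating \eqref{eq:deriv} gives
\[
\Psi''(q)=2+\frac{(n-2)\xi+(2n-1)\zeta}{n(\xi-\zeta)}\qquad\Big(\frac1{n+1}<q<\frac1n\Big).
\]
This equals $1$ when $n=1$, and exceeds $2$ when $n\ge2$. So $I(e)-\beta e$ is strictly convex on
each scallop, and has no maximum in its interior. A graphon of edge density $e$ that maximized
$\rho(g)-\beta\iint g$ would provide such a maximum. \qed

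\medskip
The interiors of the scallops are thus hidden from unconstrained optimization, as happens for the
edge-triangle model in \cite{RS}. This is the reason for the constraint on degrees in Proposition
\ref{prop:second}. Without that constraint, a single link would contradict \eqref{eq:Ppos}, and the
classification would be immediate. With it, the three-pode paths survive, and they account for the
one-parameter families of Theorem \ref{thm:optimizers}.

\begin{thebibliography}{BLL}

\bibitem[BLL]{BLL} J. Balogh, B. Lidick\'y and H. Luo,
Local maximum of inducibility profiles, arXiv:2605.15021.

\bibitem[BS]{BS} J. I. Brown and A. Sidorenko,
The inducibility of complete bipartite graphs,
\emph{J. Graph Theory} \textbf{18} (1994), 629--645.

\bibitem[FM]{FM} Z. F\"uredi and Z. Maleki,
The minimum number of triangular edges and a symmetrization method for multiple graphs,
\emph{Combin. Probab. Comput.} \textbf{26} (2017), 525--535.

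\bibitem[LMR]{LMR} X. Liu, D. Mubayi and C. Reiher,
The feasible region of induced graphs,
\emph{J. Combin. Theory Ser. B} \textbf{158} (2023), 105--135.

\bibitem[Lov]{Lov} L. Lov\'asz,
\emph{Large Networks and Graph Limits}, American Mathematical Society, 2012.

\bibitem[LS]{LS} L. Lov\'asz and M. Simonovits,
On the number of complete subgraphs of a graph II,
in \emph{Studies in Pure Mathematics}, Birkh\"auser, 1983, 459--495.

\bibitem[MT]{MT} J. Ma and T. Tang,
Minimizing cycles in tournaments and normalized $q$-norms,
\emph{Combinatorial Theory} \textbf{2} (2022).

\bibitem[PG]{PG} N. Pippenger and M. C. Golumbic,
The inducibility of graphs,
\emph{J. Combin. Theory Ser. B} \textbf{19} (1975), 189--203.

\bibitem[PR]{PR} O. Pikhurko and A. Razborov,
Asymptotic structure of graphs with the minimum number of triangles,
\emph{Combin. Probab. Comput.} \textbf{26} (2017), 138--160.

\bibitem[Raz]{Raz} A. Razborov,
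On the minimal density of triangles in graphs,
\emph{Combin. Probab. Comput.} \textbf{17} (2008), 603--618.

\bibitem[Rei]{Rei} C. Reiher,
The clique density theorem,
\emph{Ann. of Math.} \textbf{184} (2016), 683--707.

\bibitem[RS]{RS} C. Radin and L. Sadun,
Emergence in graphs with near-extreme constraints, arXiv:2411.14556.

\bibitem[ST]{ST} R. H. Schelp and A. Thomason,
A remark on the number of complete and empty subgraphs,
\emph{Combin. Probab. Comput.} \textbf{7} (1998), 217--219.

\bibitem[Zyk]{Zyk} A. A. Zykov,
On some properties of linear complexes,
\emph{Mat. Sbornik} \textbf{24} (1949), 163--188.

\end{thebibliography}

\end{document}
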